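\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\Sph}{\mathbb S}
\newcommand{\p}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\F}{\mathcal F}
\newcommand{\LL}{\mathcal L}
\newcommand{\nn}{\mathbf n}
\newcommand{\N}[1]{[\![#1]\!]}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Sharp regularity in the degenerate thin obstacle problem]{Sharp regularity in the degenerate thin obstacle problem with variable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the optimal regularity of solutions to the thin obstacle problem for $\dv(y^aA\nabla)$ in the full range $-1<a<1$ and for a general symmetric matrix $A$. The continuity conditions that we impose on the data cannot be weakened. We also find the sharp H\"older exponent for the normal to the regular part of the free boundary.
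\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the results}

The purpose of this paper is to determine how much continuity of the data is needed for optimal regularity in the degenerate thin obstacle problem
\begin{equation}\label{P}
\begin{cases}
\dv(y^aA(X)\nabla U)=0&\text{in }\B_1^+,\\
\min\{U(x,0)-\psi(x),\,-\F(x,0)\}=0&\text{on }B_1,
\end{cases}
\qquad \F=y^a\langle A\nabla U,e_{n+1}\rangle .
\end{equation}
Here $X=(x,y)\in\R^n\times(0,\infty)$, the matrix $A$ is symmetric and uniformly elliptic, and
\[
-1<a<1,\qquad s=\frac{1-a}2\in(0,1).
\]
We call $\F$ the \emph{flux}. The free boundary $\Gamma(U)$ is the boundary in $B_1$ of the set $\{U(\cdot,0)=\psi\}$. Banerjee, Buseghin and Garofalo \cite{BBG} proved the optimal regularity of $U$ when $0\le a<1$, $\psi\in C^{1,1}$, and $A$ is a Lipschitz matrix of the form
\begin{equation}\label{block}
A=\begin{pmatrix}A'(x)&0\\0&1\end{pmatrix}.
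\end{equation}
They left the range $-1<a<0$ open. We cover the whole range, and we assume neither \eqref{block} nor Lipschitz continuity.

By a \emph{modulus} we mean a continuous, concave, non-decreasing function $\omega\not\equiv0$ on $[0,\infty)$ which vanishes at $0$ and is constant on $[1,\infty)$. Our standing assumption is
\begin{equation}\label{H}
|A(X)-A(Y)|\le\omega(|X-Y|),\qquad \psi\in C^{1,\omega}(\overline{B_1}),
\end{equation}
where the latter means that $\nabla\psi$ has a multiple of $\omega$ as modulus of continuity. We set $\mathcal N=\|U\|_{W^{1,2}(\B_1^+,y^adX)}+\|\psi\|_{C^{1,\omega}}$. The decisive condition turns out to be
\begin{equation}\label{Ds}
\int_0^1\frac{\omega(t)}{t^{1+s}}\,dt<\infty .
\end{equation}

\begin{theorem}\label{T1}
Let $-1<a<1$ and let $U$ solve \eqref{P}. Assume \eqref{Ds} and that $Ae_{n+1}\in C^{0,1-s}$. Then $\F$ is continuous in $\overline{\B^+_{1/2}}$ and
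\[
\|\nabla_xU\|_{C^{0,s}(\overline{\B^+_{1/2}})}+\|\F(\cdot,0)\|_{C^{0,1-s}(\overline{B_{1/2}})}\le C\mathcal N,
\]
where $C$ depends only on $n,a,\omega$, the ellipticity constants and $[Ae_{n+1}]_{C^{0,1-s}}$. If in addition $A\in C^{0,1-s}$, or $A$ has the form \eqref{block}, then $\F\in C^{0,1-s}(\overline{\B^+_{1/2}})$.
\end{theorem}

The hypothesis on $Ae_{n+1}$ is void for the matrices \eqref{block}. When $a\le0$, condition \eqref{Ds} already gives $A\in C^{0,1-s}$. In these two cases, therefore, all the conclusions hold for $A\in C^{0,\alpha}$ and $\psi\in C^{1,\alpha}$ with any $\alpha>s$.

Our second result concerns the free boundary. As in \cite{BBG}, a point $x_0\in\Gamma(U)$ is called \emph{regular} if
\[
0<\limsup_{r\to0}\ r^{-1-s}\sup_{B_r(x_0)}\big(U(\cdot,0)-\psi\big)<\infty .
\]

\begin{theorem}\label{T2}
Under the hypotheses of the first part of Theorem \ref{T1}, the regular points form a relatively open subset of $\Gamma(U)$. Near each of them, in suitable coordinates, $\Gamma(U)$ is a $C^1$ graph $x_n=g(x_1,\dots,x_{n-1})$, and $\nabla g$ has modulus of continuity $C\omega^\sharp$, where
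\[
\omega^\sharp(r)=\int_0^r\frac{\omega(t)}{t^{1+s}}\,dt .
\]
In particular, $g\in C^{1,\alpha-s}$ if $\omega(r)\le Cr^\alpha$ with $s<\alpha\le1$.
\end{theorem}

In the setting of \cite{BBG}, where $g\in C^{1,\gamma}$ was obtained for some unspecified $\gamma>0$, this gives $\gamma=\frac{1+a}2$.

The gradient bound in Theorem \ref{T1} is a special case of an estimate for arbitrary Dini moduli. Define
\[
\mu(r)=r^s\int_r^\infty\frac{\omega(t)}{t^{1+s}}\,dt,\qquad
\mu^*(r)=\int_0^r\frac{\mu(t)}t\,dt=\frac1s\Big(\mu(r)+\int_0^r\frac{\omega(t)}t\,dt\Big).
\]

\begin{theorem}\label{T3}
Let $-1<a<1$, let $U$ solve \eqref{P}, and assume $\int_0^1\omega(t)\,dt/t<\infty$. If $a>0$, assume also that for some $L$
\begin{equation}\label{col}
|(A(X)-A(Y))e_{n+1}|\le L|X-Y|^a\mu(|X-Y|).
\end{equation}
Then $|\nabla_xU|\le C\mathcal N$ and $|\nabla_xU(X)-\nabla_xU(Y)|\le C\mathcal N\mu^*(|X-Y|)$ in $\overline{\B^+_{1/2}}$, where $C$ depends only on $n,a,\omega,L$ and the ellipticity constants.
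\end{theorem}

For $\omega(r)=r^\alpha$ and small $r$, both $\mu$ and $\mu^*$ are comparable to $r^{\min\{\alpha,s\}}$ if $\alpha\ne s$, and to $r^s\log(1/r)$ if $\alpha=s$. The next theorem shows that these results are sharp.

\begin{theorem}\label{T4}
Let $-1<a<1$.
\begin{itemize}
\item[(i)] For every modulus $\omega$ there is a solution with $A=I$ and $\psi\in C^{1,\omega}$ such that $|\nabla_xU(re_1,0)-\nabla_xU(0)|\ge\mu(r)$ for $0<r<1$. In particular, $U(\cdot,0)\notin C^{1,s}$ if \eqref{Ds} fails.
\item[(ii)] For every continuous $d:\overline{B_1}\to(0,\infty)$ there is a solution with $A=\operatorname{diag}(1,\dots,1,d(x))$, $\psi=0$ and $\F=-d$. Thus the hypothesis on $Ae_{n+1}$ in Theorem \ref{T1} cannot be weakened.
\item[(iii)] If $n\ge2$ and $s<\alpha\le1$, there is a solution with $A=I$ and $\psi\in C^{1,\alpha}$ which has a regular point near which $\Gamma(U)$ is not $C^{1,\gamma}$ for any $\gamma>\alpha-s$.
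\end{itemize}
\end{theorem}

Let us compare these statements with what was known. For $A=I$ the optimal regularity is due to Athanasopoulos and Caffarelli \cite{AC} when $a=0$, and to Caffarelli, Salsa and Silvestre \cite{CSS} for all $a$; see \cite{CDS} for less regular obstacles. For $a=0$, Lipschitz coefficients were treated in \cite{GG,GPG} and Sobolev coefficients in \cite{KRS}. The work closest to ours is that of R\"uland and Shi \cite{RS}, again for $a=0$. For $A\in C^{0,\alpha}$ and $\psi\in C^{1,\alpha}$ they proved $C^{1,\min\{\alpha,1/2\}}$ regularity, with a sharp logarithmic loss at $\alpha=\frac12$. For $\alpha>\frac12$ they showed that the regular set is $C^{1,\gamma}$ for some $\gamma>0$. They also cover the two-sided problem, which we do not consider. Still for $a=0$, see \cite{JPS} for almost minimisers and \cite{Sp} for quasilinear problems.

For $a\ne0$ and variable coefficients we know of no optimal regularity result beyond \cite{BBG}. The exact threshold \eqref{Ds} and the sharp exponent $\alpha-s$ appear to be new for H\"older or Dini coefficients even when $a=0$. The same loss of $s$ derivatives between obstacle and free boundary was found in \cite{AR}, for translation invariant nonlocal operators and smoother obstacles.

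By the extension theorem of \cite{CS,ST}, see also \cite{CSt}, problem \eqref{P} with \eqref{block} is the local form of
\[
\min\{(-\dv(A'(x)\nabla))^su,\ u-\psi\}=0 .
\]
Theorems \ref{T1} and \ref{T2} thus apply to finite energy solutions of this problem for every $s\in(0,1)$, whereas \cite{BBG} required $s\le\frac12$.

We freeze the coefficients and compare with the case $A=I$, in the manner of Campanato; for thin obstacles with a weight this was done in \cite{JP,BBG}. On its own this method cannot reach the exponent $s$, because it loses a constant factor at every step of the iteration. Our main new tool, Theorem \ref{mono}, removes that loss. It provides a quantity, comparable to the $C^{1,s}$ excess, which for $A=I$ does not increase along a suitable sequence of scales, whether or not the centre is a free boundary point. This quantity is Lipschitz in the energy norm, so the freezing errors simply add up, and their sum is the integral in \eqref{Ds}. One ingredient is a linearisation at the $(1+s)$-homogeneous solution, an idea taken from Andersson \cite{An} and from \cite{RS}.

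Section \ref{S2} collects facts about the case $A=I$ and about linear equations. Section \ref{S3} contains the monotonicity result. Theorems \ref{T3} and \ref{T1} are proved in Section \ref{S4}, Theorem \ref{T2} in Section \ref{S5}, and Theorem \ref{T4} in Section \ref{S6}. For general background on thin obstacles see \cite{PSU,Fe}.

\section{Preliminaries}\label{S2}

We write $\B_r^+=\{|X|<r,\ y>0\}$ and $\Sph_r^+=\{|X|=r,\ y>0\}$, and $B_r$ for the ball in the thin space $\R^n=\R^n\times\{0\}$. Let $H^1_a=W^{1,2}(y^adX)$. We use freely the Poincar\'e and trace inequalities and the compactness of $H^1_a\subset L^2(y^adX)$ on half-balls, see \cite{FKS,Ne,STV}. A \emph{solution} of \eqref{P} is a function $U\in H^1_a(\B_1^+)$ with $U\ge\psi$ on $B_1$ such that
\[
\int_{\B_1^+}\langle A\nabla U,\nabla(W-U)\rangle y^a\ge0
\]
whenever $W\in H^1_a$, $W\ge\psi$ on $B_1$, and $W=U$ near $\Sph_1^+$. When $A=I$ and $\psi=0$ we speak of a \emph{model solution}. For $A=I$ the flux of $V$ on the thin space is denoted by $\p_y^aV$.

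We use the scaled norms and the rescalings
\[
\|f\|_r=\Big(r^{-n-1-a}\int_{\B_r^+}|f|^2y^a\Big)^{1/2},\qquad
\N f_r=r^{-1}\|f\|_r+\|\nabla f\|_r,\qquad f_r(X)=\frac{f(rX)}{r^{1+s}},
\]
so that $\N{f_r}_\theta=r^{-s}\N f_{\theta r}$. We write $\|f\|_{z,r}$ and $\N f_{z,r}$ when the centre is $(z,0)$. The \emph{excess} of $f$ is
\[
E(f,r)=\min_{\ell\in\LL}\N{f-\ell}_r,\qquad \LL=\{c+q\cdot x+by^{2s}: c,b\in\R,\ q\in\R^n\}.
\]
By scaling, $\N{c+q\cdot x+by^{2s}}_r$ is comparable to $r^{-1}|c|+|q|+r^{-a}|b|$.

For $t\in\R$ and $\varrho=(t^2+y^2)^{1/2}$ let
\[
h_0(t,y)=\Big(\frac{\varrho+t}2\Big)^s,\qquad h(t,y)=\frac{t-s\varrho}{1-s}\,h_0(t,y).
\]
Then $h(t,0)=t_+^{1+s}$, $\p^a_yh=-c_s\,t_-^{1-s}$ with $c_s>0$, and $\p_th=(1+s)h_0\in H^1_{a,\rm loc}$. A \emph{profile} is a model solution of the form
\[
p_{\la,e,t}(X)=\la\,h(x\cdot e-t,y),\qquad \la>0,\quad e\in\R^n,\ |e|=1,\quad t\in\R .
\]
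As an element of $H^1_a(\B_1^+)$, it is a $C^1$ function of $(\la,e,t)$.

\begin{theorem}[\cite{CSS}]\label{css}
Let $V$ be a model solution in $\B_1^+$.
\begin{itemize}
\item[(i)] For $\rho<1$, the functions $V$, $\nabla_xV$ and $y^aV_y$ are H\"older continuous in $\overline{\B_\rho^+}$, with norms at most $C_\rho\|V\|_1$. On $B_1$ one has $V\ge0$, $\p_y^aV\le0$ and $V\p_y^aV=0$.
\item[(ii)] If $0\in\Gamma(V)$, then $\|V\|_r\le Cr^{1+s}\|V\|_1$ for $0<r\le1$.
\item[(iii)] If $V$ is a model solution in the whole half-space and $\sup_{R>0}R^{-1-s}\|V\|_R<\infty$, then $V=\la h(x\cdot e,y)$ with $\la\ge0$ and $|e|=1$.
\end{itemize}
\end{theorem}

For this form of (i) see \cite[Theorem 2.1]{FS}. Parts (ii) and (iii) follow from the monotonicity of Almgren's frequency and the classification of blow-ups in \cite{CSS}; in (iii) the growth bound forces the frequency to be identically $1+s$.

Let $V,W$ be model solutions and $\eta$ a cut-off function. Testing with $V-\eta^2(V-W)$ and $W+\eta^2(V-W)$ gives the Caccioppoli inequality for $V-W$. In particular,
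\begin{equation}\label{cacc}
\N{V-W}_r\le Cr^{-1}\|V-W\|_{2r}.
\end{equation}
Together with (i), this yields the following \emph{compactness property}. A sequence of model solutions bounded in $H^1_a(\B_1^+)$ has a subsequence which converges to a model solution in $H^1_a(\B_\rho^+)$ for all $\rho<1$, and whose traces and fluxes converge locally uniformly in $B_1$.

We next record three linear estimates. Let $\beta_0=\min\{s,1-s\}$.

\begin{lemma}\label{DN}
Let $w\in H^1_a(\B_1^+)$ solve $\dv(y^a\nabla w)=0$, with either $\p_y^aw=0$ or $w=0$ on $B_1$. Then $E(w,r)\le Cr^{s+\beta_0}\N w_1$ for $0<r\le1$.
\end{lemma}

\begin{proof}
In the first case the even extension of $w$ is smooth, with interior estimates \cite{STV}, so $E(w,r)\le Cr\N w_1$. In the second case $v=y^aw_y$ extends to an even solution of $\dv(|y|^{-a}\nabla v)=0$ and is therefore smooth \cite{CS,STV}. From $w=\int_0^yt^{-a}v(x,t)\,dt$ we get $\N{w-v(0)y^{2s}/(2s)}_r\le Cr^{2s}\N w_1$.
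\end{proof}

Let $\Pi=\{y=0,\ x_n\le0\}$. We say that $\phi\in H^1_a(\B_1^+)$ solves the \emph{mixed problem} if $\phi=0$ on $\Pi$ and $\int\langle\nabla\phi,\nabla\eta\rangle y^a=0$ for all $\eta\in H^1_a$ vanishing on $\Pi$ and near $\Sph_1^+$. By translating $\eta$ in the direction $e_n$, it suffices to check this when the trace of $\eta$ has compact support in $\{x_n>0\}$. In the next lemma $h_0$ and $h$ are evaluated at $(x_n,y)$. Expansions of this kind are well known, see \cite{An,RS} for $a=0$.

\begin{lemma}\label{mixed}
A solution of the mixed problem can be written as
\[
\phi=c_0h_0+\sum_{i=1}^{n-1}c_ix_ih_0+c_nh+\mathcal R,\qquad |c_i|\le C\|\phi\|_1,\quad \|\mathcal R\|_r\le r^{2+s}\|\phi\|_1\quad(0<r\le1).
\]
If $\phi\ge0$ and $\phi\not\equiv0$, then $c_0>0$.
\end{lemma}

\begin{proof}
The weighted Dirichlet form on $\Sph_1^+$, with zero values on $\Pi$, has discrete positive spectrum. By separation of variables, $\phi$ is a sum of homogeneous solutions which are orthogonal on every half-sphere, and every non-zero homogeneous solution in $H^1_{a,\rm loc}$ has positive degree.

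Consider first solutions depending only on $(x_n,y)$, written as $\varrho^{s+k}(1+\tau)^sP(\tau)$ with $\tau=x_n/\varrho$. The equation becomes
\[
(1-\tau^2)P''+2(s-\tau)P'+k(k+1)P=0 .
\]
For $k=0,1,2,\dots$ it is solved by the Jacobi polynomials $P_k^{(-s,s)}$. These form a complete orthogonal system, so they give all the eigenfunctions. The values $k=0,1$ give $h_0$ and $h$.

If $\phi$ is any homogeneous solution and $i<n$, difference quotients show that $\p_i\phi$ is a homogeneous solution of degree one less. By induction, all degrees belong to $\{s,1+s,2+s,\dots\}$. Moreover, the solutions of degree $s$ are the multiples of $h_0$, and those of degree $1+s$ are spanned by $h$ and the $x_ih_0$, $i<n$. The estimates follow by orthogonality. Finally, $c_0$ is a positive multiple of $\int_{\B_1^+}\phi h_0y^a$.
\end{proof}

The third estimate is the classical interior estimate for Dini coefficients. It follows from Campanato's iteration as in \cite[Section 2.2]{DK}, where any $\beta<1$ is obtained by taking the ratio of consecutive radii small enough.

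\begin{lemma}\label{dini}
Let $\dv(\mathcal A\nabla w+\mathbf g)=0$ in a ball $D$ of radius $\frac12$. Suppose that $\mathcal A$ is uniformly elliptic, and that $\mathcal A$ and $\mathbf g$ have concave Dini moduli of continuity $\nu_0$ and $\nu$. Fix $\beta\in(s,1)$ and put
\[
J\nu(t)=\int_0^t\frac{\nu(\tau)}\tau d\tau+t^\beta\int_t^1\frac{\nu(\tau)}{\tau^{1+\beta}}d\tau,\qquad Q=\|\nabla w\|_{L^2(D)}+J\nu(1).
\]
In the concentric ball of radius $\frac14$ one has $|\nabla w|\le CQ$, and $\nabla w$ has modulus of continuity $C(Qt^\beta+Q\,J\nu_0(t)+J\nu(t))$. Here $C$ depends on $n$, $\beta$, the ellipticity constants and a Dini majorant of $\nu_0$.
\end{lemma}

Finally, since $\mu(r)=\int_1^\infty\omega(rt)t^{-1-s}dt$, the function $\mu$ is concave and non-decreasing, and $\omega\le\mu\le\mu^*$. The functions $\sigma(r)=r^{-s}\mu(r)$ and $r^{-s}\mu^*(r)$ are non-increasing. They are bounded exactly when \eqref{Ds} holds.

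\section{A discrete monotonicity formula}\label{S3}

In this section constants depend only on $n$ and $a$. We first study model solutions that are close to an element of $\LL$ or to a profile.

\begin{lemma}\label{large}
There is $K$ such that, if $V$ is a model solution in $\B_1^+$, $\ell\in\LL$ and $\N\ell_1\ge K\N{V-\ell}_1$, then
\[
E(V,r)\le Cr^{s+\beta_0}\N{V-\ell}_1,\qquad 0<r\le1 .
\]
\end{lemma}

\begin{proof}
We may assume $\N\ell_1=1$. We claim that for large $K$ either $V>0$ on $B_{1/2}$ or $\p_y^aV<0$ on $B_{1/2}$. A sequence of counterexamples with $K\to\infty$ would subconverge to a non-zero model solution $c+q\cdot x+by^{2s}$. For such a solution either $b=0$, $c>0$ and $c\ge|q|$, or else $c=0$, $q=0$ and $b<0$. This contradicts the uniform convergence of traces and fluxes on $B_{1/2}$.

Now write $\ell=c+q\cdot x+by^{2s}$. If $V>0$ on $B_{1/2}$, its flux vanishes there. For a fixed cut-off function $\eta$ supported in $\{|X|<\frac12\}$ we get
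\[
2sb\int_{B_{1/2}}\eta\,dx=\int\langle\nabla(V-\ell),\nabla\eta\rangle y^a .
\]
Hence $|b|\le C\N{V-\ell}_1$, and we apply Lemma \ref{DN} to $V-c-q\cdot x$ in $\B^+_{1/2}$. In the other case $V=0$ on $B_{1/2}$. The trace inequality gives $|c|+|q|\le C\N{V-\ell}_1$, and we apply Lemma \ref{DN} to $V-by^{2s}$.
\end{proof}

Fix $\kappa=1-s/2$, so that $1-s<\kappa<1$.

\begin{lemma}\label{lin}
There are $C_0\ge1$, $\theta_1\in(0,\frac14]$ and $\ve_0>0$, with $\theta_1^\kappa\le\frac12$ and $(1+C_0)\ve_0\le\theta_1$, for which the following holds. Let $V$ be a model solution in $\B_1^+$ and suppose that
\[
|t|\le\ve_0,\qquad \ve:=\N{V-p_{\la,e,t}}_1\le\ve_0\la .
\]
Then there is a profile $p'=p_{\la',e',t'}$ such that
\[
|\la'-\la|+\la|e'-e|+\la|t'-t|\le C_0\ve,\qquad \N{V-p'}_{\theta_1}\le\theta_1^{s+\kappa}\ve .
\]
In particular $|t'|\le\theta_1$.
\end{lemma}

\begin{proof}
We may take $\la=1$ and $e=e_n$. The constants $C_0,\theta_1$ are chosen below. If no $\ve_0$ works, there are counterexamples $V_j$, $p_j=p_{1,e_n,t_j}$ with $t_j\to0$ and $0<\ve_j\to0$. A subsequence of $(V_j-p_j)/\ve_j$ converges, weakly in $H^1_a$ and strongly in $L^2(y^adX)$, to some $\phi$ with $\|\phi\|_1\le1$.

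Both $V_j$ and $p_j$ tend to $h(x_n,y)$. For large $j$, on a given compact subset of $B_1\cap\{x_n>0\}$ they are positive, so their fluxes vanish. On a given compact subset of $B_1\cap\{x_n<0\}$ their fluxes are negative, so their traces vanish. Thus $\phi$ solves the mixed problem. With $c_i$ and $\mathcal R$ from Lemma \ref{mixed}, set
\[
\la_j'=1+\ve_jc_n,\qquad t_j'=t_j-\frac{\ve_jc_0}{1+s},
\]
and let $e_j'$ be the unit vector in the direction of $e_n+\frac{\ve_j}{1+s}\sum_{i=1}^{n-1}c_ie_i$. The first required inequality holds with $C_0=C_0(n,a)$. The corresponding profiles satisfy $(p_j'-p_j)/\ve_j\to\phi-\mathcal R$. By \eqref{cacc},
\[
\limsup_{j\to\infty}\ve_j^{-1}\N{V_j-p_j'}_{\theta_1}\le C\theta_1^{-1}\|\mathcal R\|_{2\theta_1}\le C'\theta_1^{1+s}.
\]
This is a contradiction if $\theta_1$ is so small that $C'\theta_1^{1-\kappa}<1$. The side conditions are met by taking first $\theta_1$ and then $\ve_0$ small.
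\end{proof}

Let $\mathcal P_r$ consist of $\LL$ and of the profiles $p_{\la,e,t}$ with $|t|\le r$. Put $\la(p)=\la$ for such a profile, and $\la(p)=0$ for $p\in\LL$. Given $M\ge1$, we define for $f\in H^1_a(\B_r^+)$
\[
\Phi(f,r)=\min_{p\in\mathcal P_r}\Big\{\la(p)+Mr^{-s}\N{f-p}_r\Big\}.
\]
This quantity is positively homogeneous in $f$, and $\Phi(f,\theta r)=\Phi(f_r,\theta)$. For $p\in\mathcal P_r$ we have $E(p,r)\le C_1\la(p)r^s$, with $C_1=C_1(n,a)\ge1$. Consequently
\begin{gather}
C_1^{-1}r^{-s}E(f,r)\le\Phi(f,r)\le Mr^{-s}E(f,r),\label{equiv}\\
|\Phi(f,r)-\Phi(\tilde f,r)|\le Mr^{-s}\N{f-\tilde f}_r .\label{lip}
\end{gather}

\begin{theorem}\label{mono}
There are $M\ge1$ and $\theta_0\in(0,\frac14)$, depending only on $n$ and $a$, such that every model solution $V$ in $\B_r^+$ satisfies
\[
\Phi(V,\theta r)\le\Phi(V,r)\qquad\text{for some }\theta\in[\theta_0,\tfrac14].
\]
\end{theorem}

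\begin{proof}
We take $r=1$. At a free boundary point of a model solution both the trace and the flux vanish. For a profile with $t\ne0$, one of them is non-zero at the origin. By compactness there is $\bar\ve\in(0,\ve_0)$ such that, for model solutions $V$,
\begin{equation}\label{off}
\N{V-p_{\la,e,t}}_1\le\bar\ve\la\ \text{ and }\ \ve_0\le|t|\le1\quad\Longrightarrow\quad0\notin\Gamma(V).
\end{equation}

Fix $M\ge2C_0$ and suppose that no $\theta_0$ works. We shall bound $M$ in terms of $n$ and $a$. There are model solutions $V_j$ with
\begin{equation}\label{contr}
\Phi(V_j,\theta)>\Phi(V_j,1)=1\qquad\text{for all }\theta\in[1/j,1/4].
\end{equation}
The normalisation is possible because $\Phi(V_j,1)=0$ would imply $V_j\in\LL$. Let $p_j$ attain $\Phi(V_j,1)$, and put $\la_j=\la(p_j)$ and $\ve_j=\N{V_j-p_j}_1$, so that $\la_j+M\ve_j=1$. Let $\ell_j$ attain $E(V_j,1)$, and note that $E(V_j,1)\le C_1(\la_j+\ve_j)\le C_1$.

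\medskip
\noindent\emph{Step 1: For large $j$, neither of the preceding lemmas applies.} If Lemma \ref{lin} applied to $V_j$ and $p_j$, we would get
\[
\Phi(V_j,\theta_1)\le\la_j+C_0\ve_j+M\theta_1^\kappa\ve_j\le\la_j+M\ve_j=1 .
\]
If Lemma \ref{large} applied to $V_j$ and $\ell_j$, we would get $\Phi(V_j,1/j)\le CMj^{-\beta_0}$. Both contradict \eqref{contr} for large $j$. In particular,
\[
\N{V_j}_1\le(K+1)C_1(\la_j+\ve_j).
\]

\medskip
\noindent\emph{Step 2: Passage to the limit.} Along a subsequence, $\la_j\to\la$, $\ve_j\to\ve$, and $V_j$ converges to a model solution $V$. By \eqref{lip} and \eqref{contr}, $\Phi(V,\theta)\ge1$ for all $\theta\le\frac14$. If $0\notin\Gamma(V)$, then Lemma \ref{DN} in a small half-ball and \eqref{equiv} would give $\Phi(V,\theta)\to0$. Hence $0\in\Gamma(V)$.

By Theorem \ref{css}(ii), (iii) and compactness, along a sequence $\theta\to0$ the rescalings $V_\theta$ converge in $H^1_a(\B_1^+)$ to some $\la_*h(x\cdot e,y)$ with $0\le\la_*\le C\|V\|_1$. The value of $\Phi(\cdot,1)$ at this limit is at most $\la_*$. Therefore
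\begin{equation}\label{amp}
1\le\la_*\le C_2(\la+\ve),
\end{equation}
with $C_2$ independent of $M$.

\medskip
\noindent\emph{Step 3: Conclusion.} Suppose that $\ve<\bar\ve\la$. Then for large $j$ the $p_j$ are profiles with $\ve_j<\bar\ve\la_j$, and Step 1 forces $\ve_0<|t_j|\le1$. Passing to the limit and using \eqref{off}, we find $0\notin\Gamma(V)$, which is false. So $\la\le\ve/\bar\ve$. Since $\ve\le1/M$, inequality \eqref{amp} gives $M\le C_2(1+1/\bar\ve)$. The theorem thus holds for any $M\ge2C_0$ exceeding this bound.
\end{proof}

From now on $M$ is fixed as in Theorem \ref{mono}.

\section{Optimal regularity}\label{S4}

In this section we work under the hypotheses of Theorem \ref{T3}, and constants depend on the quantities listed there. By homogeneity we assume $\mathcal N\le1$. The column $Ae_{n+1}$ has modulus of continuity $\omega_1$, where $\omega_1=\omega$ if $a\le0$, and $\omega_1(r)=\min\{\omega(r),Lr^a\mu(r)\}$ if $a>0$.

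Given $z\in\overline{B_{1/2}}$, write
\[
A(z,0)=d_z\,P_zP_z^T,\qquad P_z=\begin{pmatrix}S_z&\zeta_z\\0&1\end{pmatrix},
\]
with $d_z>0$, $\zeta_z\in\R^n$ and $S_z$ symmetric and positive definite. These are uniquely determined and continuous in $z$. The map $T_zX=(z,0)+P_zX$ preserves $y$. Set
\[
u=u^z=U\circ T_z-\tilde\psi,\qquad\tilde\psi(X)=\psi(z+S_zx),\qquad\tilde A=d_z^{-1}P_z^{-1}(A\circ T_z)P_z^{-T}.
\]
We work in $\B^+_{2r_0}$, where $r_0$ is a small constant such that $|P_zX|<\frac14$ there. Since $\tilde A(0)=I$ and $P_z^{-T}e_{n+1}=e_{n+1}$, we have
\[
|\tilde A-I|\le C\omega(|X|),\qquad|(\tilde A-I)e_{n+1}|\le C\omega_1(|X|).
\]
The constant vector $\nabla\tilde\psi(0)$ is tangential, so $\int\langle\nabla\tilde\psi(0),\nabla\eta\rangle y^a=0$ for every test function $\eta$. It follows that $u\ge0$ on the thin space and that
\[
\int\langle\nabla u+G,\nabla(W-u)\rangle y^a\ge0,\qquad G=(\tilde A-I)\nabla u+\tilde A\nabla\tilde\psi-\nabla\tilde\psi(0),
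\]
for all competitors $W$ with non-negative trace. Note that $|\tilde A\nabla\tilde\psi-\nabla\tilde\psi(0)|\le C\omega(|X|)$.

For $r\le r_0$, let $V$ minimise $\int_{\B_r^+}|\nabla V|^2y^a$ subject to $V=u$ on $\Sph_r^+$ and $V\ge0$ on $B_r$. This model solution is the \emph{replacement} of $u$ in $\B_r^+$. Adding the variational inequalities for $u$ and $V$ and using the Poincar\'e inequality, we get
\begin{equation}\label{repl}
\N{u-V}_r\le C\|G\|_r .
\end{equation}

\begin{proposition}\label{point}
For every $r\le r_0$ there is $\ell=c+q\cdot x+by^{2s}$ such that
\[
\N{u-\ell}_r\le C\mu(r),\qquad|q|+|b|\min\{1,r^{-a}\}\le C .
\]
\end{proposition}

\begin{proof}
Starting from $r_0$, we construct radii $r_k$ whose ratios $r_{k+1}/r_k$ lie in a fixed compact subset of $(0,\frac14]$. Given $r_k$, let $\ell_k$ attain $E_k=E(u,r_k)$, and let $q_k,b_k$ be its coefficients. Put
\[
\Phi_k=\Phi(u,r_k),\qquad G_k=\|G\|_{r_k},\qquad N_k=1+\max_{j\le k}\big(|q_j|+|b_j|\min\{1,r_j^{-a}\}\big).
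\]
Writing $\nabla u=\nabla(u-\ell_k)+(q_k,0)+2sb_ky^{-a}e_{n+1}$, we find
\begin{equation}\label{Gk}
G_k\le C\omega(r_k)(N_k+E_k)+C\omega_1(r_k)|b_k|r_k^{-a}.
\end{equation}
Let $V$ be the replacement of $u$ in $\B^+_{r_k}$. By \eqref{repl}, $\N{V-\ell_k}_{r_k}\le E_k+CG_k$. There are two cases.

\medskip
\noindent\emph{Case 1: $\N{\ell_k}_{r_k}<K\N{V-\ell_k}_{r_k}$.} Then $|b_k|r_k^{-a}\le C(E_k+G_k)$. Since $\omega_1\le\omega$, for small $r_0$ we can absorb $G_k$ in \eqref{Gk} and obtain $G_k\le C\omega(r_k)(N_k+E_k)$. Let $r_{k+1}=\theta r_k$, with $\theta$ given by Theorem \ref{mono} for $V$. By \eqref{lip}, \eqref{repl} and \eqref{equiv},
\begin{equation}\label{case1}
\Phi_{k+1}\le\Phi_k+Cr_k^{-s}G_k\le(1+C\omega(r_k))\Phi_k+CN_k\,\omega(r_k)r_k^{-s}.
\end{equation}

\medskip
\noindent\emph{Case 2: $\N{\ell_k}_{r_k}\ge K\N{V-\ell_k}_{r_k}$.} Lemma \ref{large} gives $\Phi(V,\theta r_k)\le C\theta^{\beta_0}r_k^{-s}(E_k+G_k)$. Taking $r_{k+1}=\theta_2r_k$ with $\theta_2=\theta_2(n,a)$ small, we obtain $\Phi_{k+1}\le\frac12\Phi_k+Cr_k^{-s}G_k$. The last term in \eqref{Gk} is at most $C\mu(r_k)N_k$. Indeed, for $a\le0$ we have $|b_k|r_k^{-a}\le N_k$, while for $a>0$ we have $|b_k|\le N_k$ and $\omega_1(r)r^{-a}\le L\mu(r)$. Hence, for small $r_0$,
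\begin{equation}\label{case2}
\Phi_{k+1}\le\tfrac34\Phi_k+CN_k\sigma(r_k)\le\max\{\Phi_k,\ 4CN_k\sigma(r_k)\}.
\end{equation}

\medskip
The sequences $N_k$ and $\sigma(r_k)$ are non-decreasing. Induction on \eqref{case1} and \eqref{case2} therefore gives
\[
\max_{j\le k+1}\Phi_j\le\prod_{j\le k}(1+C\omega(r_j))\Big(\Phi_0+CN_k\sigma(r_k)+CN_k\sum_{j\le k}\omega(r_j)r_j^{-s}\Big).
\]
The product is bounded by the Dini condition. The sum is at most $C\sigma(r_k)$, because the intervals $[r_j,2r_j]$ are disjoint. Also $\Phi_0+N_0\le C$ and $\sigma(r_k)\ge\sigma(1)>0$. We conclude from \eqref{equiv} that
\[
E_k+E_{k+1}\le CN_k\mu(r_k).
\]
Thus $\N{\ell_{k+1}-\ell_k}_{r_{k+1}}\le CN_k\mu(r_k)$. As $\min\{1,r^{-a}\}$ is non-decreasing on $(0,1]$, it follows that $N_{k+1}\le(1+C\mu(r_k))N_k$. Since $\sum_k\mu(r_k)\le C\mu^*(1)$, the $N_k$ are bounded. For $r_{k+1}<r\le r_k$ we take $\ell=\ell_k$.
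\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
We return to the original variables and replace $\psi$ by its tangent plane at $z$, at the cost of an error $C\omega(r)$. For $z\in\overline{B_{1/2}}$ and $r$ below a fixed constant, Proposition \ref{point} yields $\ell_{z,r}=q_{z,r}\cdot(x-y\zeta_z)+b_{z,r}y^{2s}$ with
\begin{equation}\label{orig}
\|\nabla(U-\ell_{z,r})\|_{z,r}\le C\mu(r),\qquad|q_{z,r}|+|b_{z,r}|\min\{1,r^{-a}\}\le C .
\end{equation}
The field $y^aA(z,0)\nabla\ell_{z,r}$ depends only on $y$, and its last component is the constant $2sd_zb_{z,r}$. In particular it is divergence free.

Since $\nabla_x\ell_{z,r}=q_{z,r}$, we get from \eqref{orig} that $|q_{z,r}-q_{z',r'}|\le C\mu(r)$ when $|z-z'|\le r/2\le r'\le r$. Summing over dyadic radii, we see that $q(z)=\lim_{r\to0}q_{z,r}$ exists and that
\begin{equation}\label{q}
|q_{z,r}-q(z)|\le C\mu^*(r),\qquad|q(z)-q(z')|\le C\mu^*(|z-z'|).
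\end{equation}

Now let $\rho$ be small, and write $\ell,q,b$ for $\ell_{z,2\rho},q_{z,2\rho},b_{z,2\rho}$. In the ball $D$ of radius $\frac12$ about $e_{n+1}$ consider
\[
w(X)=\rho^{-1}(U-\ell)((z,0)+\rho X),\qquad\hat A(X)=A((z,0)+\rho X).
\]
Then $\dv(\mathcal A\nabla w+\mathbf g)=0$ in $D$, where $\mathcal A=y^a\hat A$ and
\begin{equation}\label{g}
\mathbf g=y^a(\hat A-A(z,0))(q,-q\cdot\zeta_z)+2sb\rho^{-a}(\hat A-A(z,0))e_{n+1}.
\end{equation}
The matrix $\mathcal A$ has modulus of continuity $C(t+\omega(\rho t))$. By \eqref{orig}, and \eqref{col} if $a>0$, the field $\mathbf g$ has modulus of continuity $C\mu(\rho t)$, and $\sup_D|\mathbf g|+\|\nabla w\|_{L^2(D)}\le C\mu(\rho)$.

We apply Lemma \ref{dini}, in which now $Q\le C\mu^*(\rho)$. Because $\beta>s$ and both $r^{-s}\mu$ and $r^{-s}\mu^*$ are non-increasing,
\[
t^\beta\int_t^1\frac{\mu(\rho\tau)}{\tau^{1+\beta}}\,d\tau\le C\mu(\rho t),\qquad t^\beta\mu^*(\rho)\le\mu^*(\rho t).
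\]
So in the smaller ball $|\nabla w|\le C\mu^*(\rho)$, and $\nabla w$ has modulus of continuity $C\mu^*(\rho t)$. Let $D_{z,\rho}$ be the ball of radius $\rho/4$ about $(z,\rho)$. We have shown that $\nabla_xU$ has modulus of continuity $C\mu^*$ in $D_{z,\rho}$ and, using \eqref{q}, that
\begin{equation}\label{vert}
|\nabla_xU(z,\rho)-q(z)|\le C\mu^*(\rho).
\end{equation}

Take two points $(z,\rho)$ and $(z',\rho')$ of $\B^+_{1/2}$ with $\rho'\le\rho$ and $\rho$ small. If their distance is less than $\rho/4$, we use the estimate in $D_{z,\rho}$. Otherwise we use \eqref{q} and \eqref{vert}. Away from the thin space, Lemma \ref{dini} applies directly to $U$. This proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Under \eqref{Ds}, $\mu$ and $\mu^*$ are comparable to $r^s$ on $(0,2]$. Since $a+s=1-s$, condition \eqref{col} holds, and Theorem \ref{T3} gives the estimate for $\nabla_xU$. In the notation of the previous proof,
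\begin{equation}\label{flux}
\F((z,0)+\rho X)-2sd_zb=\rho^a\langle\mathcal A\nabla w+\mathbf g,e_{n+1}\rangle .
\end{equation}
Hence the oscillation of $\F$ in $D_{z,\rho}$ is at most $C\rho^{1-s}$. Summing along vertical chains of such balls, we find that $\F(z,0)=\lim_{\rho\to0}\F(z,\rho)$ exists, is bounded by $C$, and satisfies
\begin{equation}\label{fvert}
|\F(z,\rho)-\F(z,0)|\le C\rho^{1-s}.
\end{equation}
Comparing two points $z,z'$ at the height $\rho=8|z-z'|$ gives $|\F(z,0)-\F(z',0)|\le C|z-z'|^{1-s}$.

For the last assertion it suffices, as before, to bound $[\F]_{C^{0,1-s}}$ in the concentric half of $D_{z,\rho}$. Suppose that $A\in C^{0,1-s}$. Then $\|\mathbf g\|_{C^{0,1-s}(D)}\le C\rho^s$. For $a\le0$ this follows from the modulus $C(\rho t)^s$ found above, and for $a>0$ from \eqref{g} and $\rho^{1-s}(1+\rho^{-a})\le2\rho^s$. The Schauder estimate for $w$ and \eqref{flux} give the bound. If instead $A$ has the form \eqref{block}, then $\dv(y^{-a}A\nabla\F)=0$ in $\B_1^+$. In this case the bound follows from the oscillation estimate and the gradient bound in Lemma \ref{dini}.
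\end{proof}

\section{Smoothness of the regular set}\label{S5}

We now assume the hypotheses of Theorem \ref{T2}, with $\mathcal N\le1$. After translating and rescaling, it suffices to consider points of $\Gamma=\Gamma(U)\cap B_{1/4}$. Let $v=U(\cdot,0)-\psi$. Since $\F$ is continuous,
\begin{equation}\label{parts}
\int\langle A\nabla U,\nabla\eta\rangle y^a=-\int\F(x,0)\,\eta(x,0)\,dx
\end{equation}
for smooth $\eta$ supported in $\{|X|<\frac12\}$. Thus the boundary condition in \eqref{P} holds pointwise.

At a point $z\in\Gamma$ the functions $v$, $\nabla v$ and $\F$ vanish. We also have $y^a\langle\tilde A\nabla(U\circ T_z),e_{n+1}\rangle=d_z^{-1}\F\circ T_z$ and $\omega(r)\le Cr^s$. So Theorem \ref{T1} and \eqref{fvert} give
\[
|\nabla_xu^z|\le C|X|^s,\qquad|\p_yu^z|\le C\big(|X|^s+y^{-a}|X|^{1-s}\big).
\]
As $u^z(0)=0$, it follows that for $r\le r_0$
\begin{equation}\label{grow}
\N{u^z}_r\le Cr^s,\qquad\|G\|_r\le C\omega(r).
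\end{equation}
Put $\delta(r)=r^{-s}\omega(r)$. By \eqref{repl}, for each $r\le r_0$ there is a model solution $V$ in $\B_1^+$ with
\begin{equation}\label{near}
\N{u^z_r-V}_1\le C\delta(r).
\end{equation}
By concavity, $\delta(\theta r)\ge\theta^{1-s}\delta(r)$ for $\theta\le1$. In particular $\sum_{k\ge0}\delta(\theta_1^kr)\le C\omega^\sharp(r)$, which tends to $0$ with $r$.

\begin{proposition}\label{rate}
For every $\la_0>0$ there are $\eta,\bar r>0$ with the following property. Let $z\in\Gamma$, and suppose that $\N{u^z_{r_*}-p_{\la_0,e,0}}_1\le\eta$ for some $r_*\le\bar r$ and some $e$. Then there are $\la(z)\in[\la_0/2,2\la_0]$ and a unit vector $e(z)$ such that
\[
\N{u^z_r-p_{\la(z),e(z),0}}_1\le C_*\,\omega^\sharp(r),\qquad0<r\le r_* .
\]
The constant $C_*$ depends on $\la_0$ and $r_*$, but not on $z$.
\end{proposition}

\begin{proof}
Here constants may depend on $\la_0$. There is $\eta_0\in(0,\ve_0\la_0/4]$ such that, for $r\le r_0$,
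\begin{equation}\label{centre}
\la\in[\la_0/2,2\la_0],\quad|t|\le1,\quad\N{u^z_r-p_{\la,e,t}}_1\le\eta_0\quad\Longrightarrow\quad|t|\le\ve_0 .
\end{equation}
Otherwise, by \eqref{grow}, a limiting profile $p$ with $t\ne0$ would satisfy $\N p_\rho\le C\rho^s$ for all $\rho\le1$. This is impossible, since either $p(0)>0$, or $\p_y^ap(0)<0$ and then $\N p_\rho\ge c\rho^{2s-1}$ for small $\rho$.

Let $\rho_k=\theta_1^kr_*$. Starting from $p_0=p_{\la_0,e,0}$, we construct profiles $p_k=p_{\la_k,e^k,t_k}$ such that
\[
\la_k\in[\la_0/2,2\la_0],\qquad|t_k|\le1,\qquad\xi_k:=\N{u^z_{\rho_k}-p_k}_1\le\eta_0 .
\]
Given $p_k$, we have $|t_k|\le\ve_0$ by \eqref{centre}. For small $\bar r$, Lemma \ref{lin} applies to $p_k$ and the model solution in \eqref{near} with $r=\rho_k$. It gives a profile $p'$, and we let $p_{k+1}$ be the rescaling $(p')_{\theta_1}$. Then $|t_{k+1}|\le1$ and
\begin{gather*}
\xi_{k+1}\le\theta_1^\kappa\xi_k+C\delta(\rho_k),\\
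|\la_{k+1}-\la_k|+|e^{k+1}-e^k|+|\theta_1t_{k+1}-t_k|\le C(\xi_k+\delta(\rho_k)).
\end{gather*}
Hence $\sum_{j\le k+1}\xi_j\le2\eta+C\omega^\sharp(\bar r)$. If $\eta$ and $\bar r$ are small, the construction continues indefinitely.

Since $\delta(\rho_{k+1})\ge\theta_1^{1-s}\delta(\rho_k)$ and $\kappa>1-s$, the first inequality yields $\xi_k\le C_*\delta(\rho_k)$. By the second, $\la_k$ and $e^k$ converge, with errors at most $C_*\omega^\sharp(\rho_k)$. It also gives $|t_k|\le\theta_1|t_{k+1}|+C_*\delta(\rho_k)$. Iterating this and using $|t_j|\le1$, we get $|t_k|\le C_*\omega^\sharp(\rho_k)$. Profiles are locally Lipschitz in their parameters, so the claim follows for $r=\rho_k$, and then for all $r\le r_*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
\emph{Step 1: Openness.} Let $x_0\in\Gamma$ be regular, and take radii $r_j\to0$ realising the upper limit in the definition. By \eqref{grow}, \eqref{near} and compactness, a subsequence of $u^{x_0}_{r_j}$ converges in $H^1_a(\B_R^+)$, for every $R$, to a model solution as in Theorem \ref{css}(iii). The traces converge locally uniformly by Theorem \ref{T1}, so the limit is not zero. It is therefore a profile $p_{\la_0,e,0}$.

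Fix $r_*=r_j\le\bar r$ with $\N{u^{x_0}_{r_*}-p_{\la_0,e,0}}_1<\eta$. The map $z\mapsto u^z_{r_*}$ is continuous into $H^1_a(\B_1^+)$. Hence Proposition \ref{rate} applies at all $z\in\Gamma$ near $x_0$. Let $\nn(z)=\la(z)^{1/(1+s)}S_z^{-1}e(z)$. Its length is bounded above and below, and the trace inequality gives, for small $r$,
\begin{equation}\label{trace}
\big\|r^{-1-s}v(z+rx)-(\nn(z)\cdot x)_+^{1+s}\big\|_{L^2(B_2,dx)}\le C\omega^\sharp(r).
\end{equation}
In particular all these points are regular.

\medskip
\noindent\emph{Step 2: Continuity of the normal.} Apply \eqref{trace} at two such points $z,z'$, with $r=2|z-z'|$. Setting $\tau=\nn(z')\cdot(z-z')/r$, we obtain
\[
\big\|(\nn(z)\cdot x)_+^{1+s}-(\nn(z')\cdot x+\tau)_+^{1+s}\big\|_{L^2(B_1)}\le C\omega^\sharp(r).
\]
On the open set $\{|\tau|<|\nn|\}$, the map $(\nn,\tau)\mapsto(\nn\cdot x+\tau)_+^{1+s}\in L^2(B_1)$ is injective and $C^1$, with injective differential. It is thus bi-Lipschitz on compact subsets. Since $|\tau|\le|\nn(z')|/2$, we conclude that
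\begin{equation}\label{whit}
|\nn(z)-\nn(z')|+\frac{|\nn(z')\cdot(z-z')|}{|z-z'|}\le C\omega^\sharp(|z-z'|).
\end{equation}

\medskip
\noindent\emph{Step 3: The graph.} Choose coordinates $x=(x',x_n)$ in which $x_0=0$ and $\nn(0)$ is a positive multiple of $e_n$. By \eqref{whit}, near the origin each line parallel to $e_n$ meets $\Gamma$ at most once.

By Theorem \ref{T1}, the functions $r^{-1-s}v(rx)$ and $r^{s-1}\F(rx,0)$ are locally equicontinuous. As $r\to0$ they converge to positive multiples of $(x_n)_+^{1+s}$ and $-(x_n)_-^{1-s}$ respectively. The first limit follows from \eqref{trace}, and the second from \eqref{parts}, \eqref{grow} and Proposition \ref{rate}. So for small $r$ we have $v>0$ on the top of the cylinder $\{|x'|<r,\ |x_n|<r\}$. On its bottom we have $\F<0$, and hence $v=0$. Each vertical segment of the cylinder therefore meets $\Gamma$ in exactly one point $(x',g(x'))$.

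By \eqref{whit}, $g$ is differentiable, with $\p_ig=-\nn_i/\nn_n$, and $\nabla g$ has modulus of continuity $C\omega^\sharp$.
\end{proof}

\section{Sharpness}\label{S6}

We construct each example in the lowest possible dimension. Higher dimensions follow by adding dummy variables.

\begin{proof}[Proof of Theorem \ref{T4}(i)]
Let $n=1$ and
\[
Z(x,y)=h(x,y)-\int_1^2h(x+\tau,y)\,d\tau .
\]
The flux of $Z$ is non-positive, and it vanishes for $x\ge0$. Since $\p_th=(1+s)h_0$, we have $\N Z_R\le CR^{s-1}$ for $R\ge1$. The function $Z_x(\cdot,0)$ is bounded and continuous, and $\chi(x)=Z_x(\min\{x,0\},0)$ is bounded and Lipschitz. For $x>0$,
\begin{equation}\label{Z}
Z_x(x,0)-Z_x(0,0)=(1+s)\int_1^2\big(x^s+\tau^s-(x+\tau)^s\big)d\tau\ge(1-s^2)\min\{x,1\}^s .
\end{equation}
Thus $\Psi(x)=Z(0,0)+\int_0^x\chi$ satisfies $\Psi\le Z(\cdot,0)$, with equality for $x\le0$.

By concavity, $\omega(r)=\int\min\{r/\rho,1\}\,dm(\rho)$ for the finite positive measure $dm=-\rho\,\omega''(d\rho)$ on $(0,1]$. Fubini's theorem gives $\mu(r)\le C\int\min\{r/\rho,1\}^s\,dm(\rho)$. Define
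\[
U(X)=\int\rho\,Z(X/\rho)\,dm(\rho),\qquad\psi(x)=\int\rho\,\Psi(x/\rho)\,dm(\rho).
\]
The first integral converges in $H^1_a(\B_1^+)$. We have $U\ge\psi$ on $B_1$, with equality for $x\le0$, and the flux of $U$ is non-positive and supported in $\{x\le0\}$. So $U$ solves \eqref{P} with $A=I$. Moreover,
\[
|\psi'(x+r)-\psi'(x)|\le C\int\min\{r/\rho,1\}\,dm(\rho)=C\omega(r),
\]
whereas \eqref{Z} gives $U_x(r,0)-U_x(0,0)\ge c\,\mu(r)$. It remains to divide $U$ and $\psi$ by $c$.
\end{proof}

\begin{remark}
The roughness can be moved from the obstacle to the coefficients. For small $\tau>0$, replace $U,\psi$ by $x+\tau U$ and $\Theta(x)=x+\tau\psi(x)$, and take $\Theta(x)$ as the new variable. The obstacle becomes linear, and $A=\operatorname{diag}(\Theta',1/\Theta')$ has modulus of continuity $C\omega$. The lower bound persists up to a constant, because $\Theta'$ is constant for $x\ge0$. Hence for $a\le0$ condition \eqref{Ds} on $A$ is necessary even for linear obstacles.
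\end{remark}

\begin{proof}[Proof of Theorem \ref{T4}(ii)]
Take $U=-y^{2s}/(2s)$. Then $y^aA\nabla U=-d(x)e_{n+1}$ is divergence free, and $U=0$ on $B_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}(iii)]
Let $n=2$, and evaluate $h_0,h$ at $(x_2,y)$. Choose an even function $\varphi\in C^\infty(\R)$ with $0\le\varphi\le1$, supported in $\{1\le|t|\le2\}$ and equal to $1$ near $\pm\frac32$. With $\rho_k=4^{-k^2}$ and $\tau>0$, set
\[
\psi(x)=\tau\sum_{k\ge1}\rho_k^{1+\alpha}\varphi(x_1/\rho_k),\qquad\text{so that }\|\psi\|_{C^{1,\alpha}}\le C\tau .
\]
Let $U$ be the energy minimiser for $A=I$ and the obstacle $\psi$, with $U=\la_0h+\psi$ on $\Sph_1^+$. By uniqueness it is even in $x_1$. As in \eqref{repl}, $u=U-\psi$ satisfies $\N{u-\la_0h}_1\le C\tau$. We fix $\la_0>0$ so that $\mathcal N\le1$ for small $\tau$.

By Theorem \ref{T1}, as $\tau\to0$ the trace of $u$ and the flux converge uniformly in $B_{1/2}$ to those of $\la_0h$. Hence there are free boundary points on the axis $\{x_1=0\}$ which tend to the origin. For small $\tau$ such a point is regular, by Proposition \ref{rate} with $r_*=\bar r$. Fix this $\tau$ and translate the point to the origin, which does not change $\psi$. By symmetry $e(0)=\pm e_2$, and after a reflection we may assume $e(0)=e_2$. Near $0$ the free boundary is a graph $x_2=g(x_1)$ with $g(0)=g'(0)=0$.

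Suppose that $g\in C^{1,\gamma}$ near $0$ for some $\gamma>\alpha-s$. For free boundary points $z$ near $0$, let $p^z=\la(z)h((x-z)\cdot e(z),y)$. Proposition \ref{rate} gives, for small $r$,
\begin{equation}\label{exp}
\N{u-p^z}_{z,r}\le Cr^\alpha .
\end{equation}
So a subsequence of $\rho_k^{-1-\alpha}(u-p^0)(\rho_kX)$ converges weakly in $H^1_{a,\rm loc}$ to some $\phi$ with $\|\phi\|_R\le CR^{1+\alpha}$ for all $R$. Also $\rho_k^{-1-\alpha}\psi(\rho_kx)\to\tau\varphi(x_1)$ in $C^1_{\rm loc}$, and the rescaled free boundaries converge to $\{x_2=0\}$. Therefore $W=\phi+\tau\varphi(x_1)$ is a weak solution of
\begin{equation}\label{W}
\dv(y^a\nabla W)=0,\qquad W=\tau\varphi(x_1)\ \text{ on }\Pi,\qquad\p_y^aW=0\ \text{ on }\{x_2>0\}.
\end{equation}

Fix $\xi\in\R$ and let $z_k=(\rho_k\xi,g(\rho_k\xi))$. By \eqref{whit}, $|\la(z_k)-\la(0)|=O(\rho_k^{\alpha-s})$. By our assumption on $g$,
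\[
|e(z_k)-e_2|+\rho_k^{-1}|z_k\cdot e(z_k)|=O(\rho_k^\gamma)=o(\rho_k^{\alpha-s}).
\]
Hence $\rho_k^{-1-\alpha}(p^{z_k}-p^0)(\rho_kX)$ subconverges to a multiple of $h$. Using \eqref{exp} at $z_k$, we deduce that
\begin{equation}\label{edge}
\|\phi\|_{(\xi,0),r}=O(r^{1+s})\qquad\text{as }r\to0 .
\end{equation}

Problem \eqref{W} also has a solution $W_0$ with $0\le W_0\le\tau$. To obtain it, solve in $\B_R^+$ with the data $\tau\varphi(x_1)$ on $\Pi\cup\Sph_R^+$, and let $R\to\infty$ using the maximum principle and the Caccioppoli inequality. The difference $W-W_0$ solves the mixed problem, and its order of growth is at most $1+\alpha<2+s$. Lemma \ref{mixed}, applied in large half-balls, gives
\[
W-W_0=(c_0+c_1x_1)h_0+c_2h .
\]

Let $\xi\in\{0,\pm\frac32\}$. Since $\varphi$ is constant near $\xi$, the function $W_0-\tau\varphi(\xi)$ solves the mixed problem in a small half-ball centred at $(\xi,0,0)$. By \eqref{edge}, the coefficient of $h_0$ in its expansion there is $-(c_0+c_1\xi)$. This function is non-negative for $\xi=0$ and non-positive for $\xi=\pm\frac32$. It does not vanish identically, because $W_0$ is analytic in $\{y>0\}$ and not constant. The last assertion of Lemma \ref{mixed} gives $c_0<0$ and $c_0\pm\frac32c_1>0$, which is a contradiction.
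\end{proof}

\end{document}
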